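# Stars and spiders: a short proof of the arity hierarchy for near-unanimity quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar, Hella and Pago proved that $(\ell+1)$-ary quantifiers closed under the $\ell$-ary partial near-unanimity operation lie strictly between all quantifiers of arity $\ell-1$ and all quantifiers of arity $\ell$. They also proved that, for fixed $\ell$, the arity hierarchy of such quantifiers is infinite. We prove both results with one parity construction and one induction on formulas. The proof is self-contained and uses no games. It also gives the optimal bound, closing a gap they left open. A separate section gives short proofs of their results on Maltsev-closed quantifiers.

## 1. Introduction

### Definitions

Structures are finite and relational, and $[r]=\{1,\dots,r\}$. The *arity* of a structure or class is the largest arity in its vocabulary.

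An isomorphism-closed class $\mathcal K$ gives a quantifier $Q_{\mathcal K}$ of the same arity. A formula $\psi$, a tuple $\bar y$ of distinct variables and an assignment $\alpha$ in a structure $\mathbf A$ define the relation
$$\{\bar a : (\mathbf A,\alpha[\bar a/\bar y])\models\psi\}.$$
The formula $Q_{\mathcal K}\,\bar y_1,\dots,\bar y_q\,(\psi_1,\dots,\psi_q)$ says that the universe $A$, with the $q$ relations so defined, belongs to $\mathcal K$. We treat $\exists$ and $\forall$ as unary quantifiers.

We write $\mathcal L^k(\mathcal Q)$ for infinitary logic with $k$ variables extended by the quantifiers in $\mathcal Q$, and $\mathcal L(\mathcal Q)=\bigcup_k\mathcal L^k(\mathcal Q)$. Assignments give values to all $k$ variables. Logics are compared by expressive power.

Throughout, $\ell\ge3$. The *partial near-unanimity operation* $n^\ell$ returns $a$ if at least $\ell-1$ of its $\ell$ arguments equal $a$, and is otherwise undefined. It acts on tuples coordinatewise, so
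$$n^\ell(\bar a^1,\dots,\bar a^\ell)=\bar a\iff\text{the sets } I_p=\{i: a^p_i\ne a_i\},\ p\in[\ell],\text{ are pairwise disjoint.}\tag{1}$$
Let $n^\ell(R)\supseteq R$ be the set of tuples obtained in this way from a relation $R$. If $R$ has arity less than $\ell$, then some $I_p$ is empty, so $n^\ell(R)=R$.

Define $n^\ell(\mathbf A)$ relation by relation. Write $\mathbf A'\le\mathbf A$ if the universes are equal and each relation of $\mathbf A'$ is contained in the corresponding relation of $\mathbf A$. A class $\mathcal K$, or its quantifier, is *$n^\ell$-closed* if $\mathbf A\in\mathcal K$ and $\mathbf A'\le n^\ell(\mathbf A)$ imply $\mathbf A'\in\mathcal K$.

The class of structures with a homomorphism to a *template* $\mathbf B$ is $\mathrm{CSP}(\mathbf B)$. We use the following collections:

- $\mathcal Q_s$: all quantifiers of arity at most $s$;
- $\mathcal N^\ell$: all $n^\ell$-closed quantifiers, with $\mathcal N^\ell_r=\mathcal N^\ell\cap\mathcal Q_r$;
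- $\mathcal C^\ell_r$: the quantifiers $Q_{\mathrm{CSP}(\mathbf B)}$ in $\mathcal N^\ell_r$.

### Known results

Hella [5] proved that the logics $\mathcal L(\mathcal Q_s)$ form a strict hierarchy. Dawar and Hella [3] introduced $\mathcal N^\ell$ and proved $\mathcal L(\mathcal Q_\ell)\not\le\mathcal L(\mathcal N^\ell)$. The main results of Dawar, Hella and Pago [4, Section 4] are:

**(A)** $\mathcal L(\mathcal C^\ell_{\ell+1})\not\le\mathcal L(\mathcal Q_{\ell-1})$.

**(B)** $\mathcal L(\mathcal Q_{\ell-1})\lneq\mathcal L(\mathcal N^\ell_{\ell+1})\lneq\mathcal L(\mathcal Q_\ell)$.

**(C)** If $s\ge\ell$ and $r=(2s+1)\big(\lfloor\frac{2s+1}{\ell-1}\rfloor+2\big)$, then $\mathcal L(\mathcal C^\ell_r)\not\le\mathcal L(\mathcal Q_s)$.

They also prove the arity reduction $\mathcal L(\mathcal N^\ell_r)\le\mathcal L(\mathcal Q_{\lceil(\ell-1)r/\ell\rceil})$, and ask whether the gap between it and the quadratic bound in (C) can be narrowed.

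To my knowledge, theirs is the only previous proof of (A)–(C). It uses two templates over $\mathbb Z_3$, six lemmas on matrices, highly connected bipartite base graphs, and Hella's bijection game. Duplicator's strategy needs a case analysis, in which a correction is sometimes split between two paths. The second strictness in (B) is imported from [3].

### What is new

**Theorem 1.** *For $r\ge3$ and $1\le t<r$ there is a template $\mathbf B_{r,t}$ of arity $r$ such that $\mathrm{CSP}(\mathbf B_{r,t})$ is*

- *(a) $n^\ell$-closed, if $\ell t>r$;*
- *(b) not definable in $\mathcal L(\mathcal Q_{r-t})$;*
- *(c) not definable in $\mathcal L(\mathcal N^\ell)$, if $\ell t\le r$.*

Statement (A) is the case $(r,t)=(\ell+1,2)$. The separation from [3] is the case $(r,t)=(\ell,1)$. The general case shows that the arity reduction is optimal.

**Corollary 2.** *For $\ell,r\ge3$ and $s\ge1$,*
$$s\ge\tfrac{\ell-1}{\ell}\,r\iff\mathcal L(\mathcal N^\ell_r)\le\mathcal L(\mathcal Q_s)\iff\mathcal L(\mathcal C^\ell_r)\le\mathcal L(\mathcal Q_s).$$
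*In particular, the separation in (C) holds exactly when $r\ge s+\lfloor s/(\ell-1)\rfloor+1$.*

The idea is to take a parity constraint on bits indexed by the $t$-subsets $D$ of $[r]$, and to store bit $D$ in every coordinate $i\in D$. Changing a bit changes $t$ coordinates, which gives (a). Any $r-t$ coordinates miss some bit, which gives (b).

This way of storing a parity is the replicated secret sharing of Ito, Saito and Nishizeki [6]. Moving a parity defect along a path comes from Cai, Fürer and Immerman [2]. Our base graph follows the pattern of pairwise linked blocks in [5, 4], but its blocks are trees and all paths are explicit. The price of the simpler argument is a larger template universe than the three elements used in [4]. None of (A)–(C) restricts its size.

Sections 2–4 prove Theorem 1 from the definitions. Section 5 derives (A)–(C) and Corollary 2. Section 6 treats Maltsev-closed quantifiers.

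## 2. The template

Let $\mathcal D$ be the set of $t$-element subsets of $[r]$. Note that $|\mathcal D|\ge3$. A *hypergraph* is a subset $X\subseteq\mathcal D$, and its *star* at $i\in[r]$ is
$$X_i=\{D\in X: i\in D\}.$$
We write $+$ for symmetric difference, so $(X+Y)_i=X_i+Y_i$.

The universe $B$ of $\mathbf B=\mathbf B_{r,t}$ is the set of all hypergraphs. Its relations are
$$R_c=\{(X_1,\dots,X_r): X\in B,\ |X|\equiv c \pmod 2\}\qquad(c=0,1),$$
$$E_D=\{(X,Y)\in B^2: D\in X\Leftrightarrow D\in Y\}\qquad(D\in\mathcal D).$$
For $t=2$, a tuple of $R_c$ amounts to the rows of the adjacency matrix of a graph whose number of edges has parity $c$.

**Proof of Theorem 1(a).** We first show that $n^\ell(\mathbf B)=\mathbf B$. The relations $E_D$ have arity less than $\ell$, so only $R_c$ needs an argument. Suppose that $n^\ell$ is defined on $\ell$ tuples of $R_c$, which list the stars of $X^1,\dots,X^\ell$. Let $I_1,\dots,I_\ell\subseteq[r]$ be the disjoint sets in (1).

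Suppose $i\in I_p$. The other $\ell-1$ hypergraphs then have a common star at $i$, different from $X^p_i$. So there is a set $D$ on whose membership $X^p$ disagrees with all the others. At every $i'\in D$, the star of $X^p$ therefore differs from all the others. Hence $D\subseteq I_p$.

Thus every nonempty $I_p$ has at least $t$ elements. Since $\ell t>r$, some $I_p$ is empty, and the output of $n^\ell$ is one of its inputs.

Now let $h:\mathbf A\to\mathbf B$ be a homomorphism. If $\bar a=n^\ell(\bar a^1,\dots,\bar a^\ell)$, then $h\bar a=n^\ell(h\bar a^1,\dots,h\bar a^\ell)$. So $h$ is also a homomorphism to $\mathbf B$ from every $\mathbf A'\le n^\ell(\mathbf A)$. ∎

## 3. The instances

Fix a number $k$ of variables, and let $N=2k+2$.

**The graph.** Take $N$ disjoint *spiders*. Spider $j\in[N]$ has a centre $u_j$ and, for each $D\in\mathcal D$, a *$D$-leg*, which is a path
$$u_j,\ (j,D,1),\ (j,D,2),\ \dots,\ (j,D,N).$$
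For all $D$ and all $j\ne j'$, join $(j,D,j')$ to $(j',D,j)$ by an edge, called a *$D$-bridge*. Let $V$ be the vertex set.

We colour the edges with members of $\mathcal D$. For each $D$, choose two other distinct colours $D',D''$. Colour the $D$-legs alternately $D,D',D,\dots$, starting at the centre, and colour the $D$-bridges $D''$.

Each colour class is a matching, and $|V|$ is even. Add edges arbitrarily to extend each class to a perfect matching; parallel edges are allowed. Now every vertex meets exactly one edge of each colour.

**The structures.** For $j\in[N]$, let $\chi_j:V\to\{0,1\}$ be the indicator function of $u_j$, and let $\chi_0=0$. For $0\le j\le N$, the structure $\mathbf A_j$ has universe $V\times[r]\times B$ and exactly the following tuples.

- For each $v\in V$ and $X\in B$, the tuple $\big((v,1,X_1),\dots,(v,r,X_r)\big)$ is in $R_c$, where $c\equiv|X|+\chi_j(v)\pmod 2$.
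- For each edge $vw$ of colour $D$, each $i\in D$ and each $(X,Y)\in E_D^{\mathbf B}$, the pair $\big((v,i,X),(w,i,Y)\big)$ is in $E_D$.

The element $(v,i,X)$ lies *over* $v$. A tuple or assignment *avoids* a spider if none of its values lies over a vertex of that spider.

**Lemma 3.** *$\mathbf A_0\in\mathrm{CSP}(\mathbf B)$ and $\mathbf A_1\notin\mathrm{CSP}(\mathbf B)$.*

*Proof.* The map $(v,i,X)\mapsto X$ is a homomorphism $\mathbf A_0\to\mathbf B$.

Suppose $h:\mathbf A_1\to\mathbf B$ is a homomorphism. For each $v$, the values $h(v,i,\emptyset)$, $i\in[r]$, are the stars of a hypergraph $X^v$ with $|X^v|\equiv\chi_1(v)$. So $\sum_v|X^v|$ is odd.

If $vw$ has colour $D$, then preservation of $E_D$ gives $D\in X^v\Leftrightarrow D\in X^w$. These edges form a perfect matching, so each $D$ belongs to $X^v$ for an even number of vertices $v$. Hence $\sum_v|X^v|$ is even, a contradiction. ∎

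**Lemma 4.** *For distinct $j,j'\in[N]$ there are isomorphisms $f_D:\mathbf A_{j'}\to\mathbf A_j$, one for each $D\in\mathcal D$, with these properties.*

- *(i) Each $f_D$ is an involution and keeps every element over the same vertex. It moves only elements over spiders $j$ and $j'$.*
- *(ii) Every element $a$ has an index $i(a)\in[r]$ such that $f_D(a)=a$ whenever $i(a)\notin D$.*

*Proof.* Let $P_D$ be the path from $u_j$ to $u_{j'}$ along their $D$-legs and the $D$-bridge between them. These paths are internally disjoint. Let $P_D(v)\subseteq\mathcal D$ be the set of colours of the edges of $P_D$ at $v$, and put
$$f_D(v,i,X)=\big(v,\ i,\ X+P_D(v)_i\big).$$
Property (i) is immediate.

The map $f_D$ sends the $r$-tuple given by $v$ and $X$ to the one given by $v$ and $X+P_D(v)$. Since $|P_D(v)|\equiv\chi_j(v)+\chi_{j'}(v)$, it maps $R_c$ in $\mathbf A_{j'}$ onto $R_c$ in $\mathbf A_j$. The colour of any edge $vw$ belongs to both of $P_D(v),P_D(w)$ or to neither. So $f_D$ also maps each binary relation onto itself, and is an isomorphism.

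For (ii), let $a=(v,i,X)$. If $v\in\{u_j,u_{j'}\}$, then $P_D(v)=\{D\}$ for every $D$, so $i(a)=i$ works. Any other $v$ lies on at most one path $P_D$. Choose $i(a)$ in that $D$, or arbitrarily if there is no such path. ∎

## 4. The induction

Let $\mathcal Q=\mathcal Q_{r-t}\cup\mathcal N^\ell$ if $\ell t\le r$, and let $\mathcal Q=\mathcal Q_{r-t}$ otherwise.

**Lemma 5.** *For every $\varphi\in\mathcal L^k(\mathcal Q)$, every $j\in[N]$ and every assignment $\alpha$ that avoids spider $j$,*
$$(\mathbf A_0,\alpha)\models\varphi\iff(\mathbf A_j,\alpha)\models\varphi.$$

*Proof.* We use induction on $\varphi$, for all $j$ and $\alpha$ at once. The atomic case holds because $\mathbf A_0$ and $\mathbf A_j$ differ only on tuples over $u_j$. Negations and arbitrary conjunctions and disjunctions are immediate.

Suppose $\varphi$ begins with a quantifier $Q_{\mathcal K}\in\mathcal Q$. This includes $\exists$ and $\forall$, since $r-t\ge1$. Let $\psi$ be one of its argument formulas, with bound variables $\bar y$. Let $T_0,\dots,T_N$ be the relations that $\psi$, $\bar y$ and $\alpha$ define in $\mathbf A_0,\dots,\mathbf A_N$.

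Take any tuple $\bar a$ of length $|\bar y|$. Together, $\alpha$ and $\bar a$ have at most $2k$ values, so both avoid some spider $j'\ne j$. Let $f_D$ be the maps of Lemma 4 for $j$ and $j'$.

By (i), each $f_D$ fixes the values of $\alpha$, so $f_D(T_{j'})=T_j$. Also, $f_D\bar a$ avoids spider $j'$. By induction, $T_0$ and $T_{j'}$ therefore agree on $\bar a$ and on $f_D\bar a$. As $f_D$ is an involution, we obtain, for every $D$,
$$\bar a\in T_0\iff f_D\bar a\in T_j,\qquad\qquad f_D\bar a\in T_0\iff\bar a\in T_j.\tag{2}$$

*Suppose $\mathcal K$ has arity at most $r-t$.* The entries $a$ of $\bar a$ have at most $r-t$ indices $i(a)$, so some $D\in\mathcal D$ contains none of them. Then $f_D\bar a=\bar a$ by (ii). Since $\bar a$ was arbitrary, (2) gives $T_0=T_j$. This holds for every argument $\psi$, so the quantifier is applied to the same structure on both sides.

*Suppose $\mathcal K$ is $n^\ell$-closed and $\ell t\le r$.* Choose pairwise disjoint $D_1,\dots,D_\ell\in\mathcal D$. By (ii), each entry of $\bar a$ is moved by at most one $f_{D_p}$. Hence
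$$\bar a=n^\ell(f_{D_1}\bar a,\dots,f_{D_\ell}\bar a).$$
Now (2) gives $T_0\subseteq n^\ell(T_j)$ and $T_j\subseteq n^\ell(T_0)$. This holds for every argument $\psi$, so $\mathcal K$ contains both of the defined structures or neither. ∎

The last case is the idea behind the game of [3]. It is needed only for part (c).

**Proof of Theorem 1(b) and (c).** Apply Lemma 5 to any assignment that avoids spider $1$. It shows that $\mathbf A_0$ and $\mathbf A_1$ satisfy the same sentences of $\mathcal L^k(\mathcal Q)$. By Lemma 3, no such sentence defines $\mathrm{CSP}(\mathbf B)$. Finally, $k$ was arbitrary. ∎

## 5. The hierarchy

Theorem 1 supplies all the separations. The two inclusions we need are known, and we prove them for completeness. The first is from [3], where its method is credited to Imhof. The second is from [4] and uses the argument of Baker and Pixley [1].

**Lemma 6.**

- *(a) $\mathcal L(\mathcal Q_{\ell-1})\le\mathcal L(\mathcal N^\ell_{\ell-1})$.*
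- *(b) If $s\ge(\ell-1)r/\ell$, then $\mathcal L(\mathcal N^\ell_r)\le\mathcal L(\mathcal Q_s)$.*

*Proof.* (a) Let $\mathcal K$ have arity less than $\ell$. Let $\mathbf A^\pm$ be $\mathbf A$ expanded by the complements of its relations, and put
$$\mathcal K'=\{\mathbf C:\mathbf C\le\mathbf A^\pm\text{ for some }\mathbf A\in\mathcal K\}.$$
This class is downward closed and has arity less than $\ell$, so it is $n^\ell$-closed. Since $\mathbf C^\pm\le\mathbf A^\pm$ forces $\mathbf C=\mathbf A$, we have $\mathbf A\in\mathcal K\iff\mathbf A^\pm\in\mathcal K'$. So $Q_{\mathcal K}$ can be replaced by $Q_{\mathcal K'}$ applied to the same formulas and their negations.

(b) Let $\mathcal K$ be $n^\ell$-closed and of arity at most $r$. Let $\mathbf A^+$ be the result of applying $n^\ell$ to $\mathbf A$ until nothing changes. Then $\mathbf A\in\mathcal K\iff\mathbf A^+\in\mathcal K$. The closure $R^+$ of a relation $R$ is defined by $\bigvee_e\theta_e$, where $\theta_0(\bar x)=R\bar x$ and
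$$\theta_{e+1}(\bar x)=\exists\bar z^1\cdots\exists\bar z^\ell\Big(\bar x=n^\ell(\bar z^1,\dots,\bar z^\ell)\wedge\bigwedge_{p\in[\ell]}\exists\bar x\,\big(\bar x=\bar z^p\wedge\theta_e(\bar x)\big)\Big).$$

Suppose $R^+$ has arity $q$ with $s<q\le r$. Then $\ell(q-s)\le q$, so there are $\ell$ disjoint sets of $q-s$ coordinates. If a tuple agrees with some member of $R^+$ outside each of these sets, then it lies in $R^+$ by (1). Thus $R^+$ is determined by its projections onto $s$ coordinates.

Form $\mathbf A^\flat$ from $\mathbf A^+$ by replacing each relation of arity greater than $s$ with all these projections. Then $\mathbf A^\flat$ determines $\mathbf A^+$, so
$$\mathbf A\in\mathcal K\iff\mathbf A^\flat\in\{\mathbf C^\flat:\mathbf C\in\mathcal K\}.$$
The class on the right has arity at most $s$, and $\mathbf A^\flat$ is definable in $\mathbf A$ with $(\ell+1)r$ variables. This number does not depend on $\mathcal K$. So all quantifiers in a formula can be replaced using one finite set of extra variables. ∎

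**Proof of Corollary 2.** The first condition implies the second by Lemma 6(b), and the second trivially implies the third. If the first fails, put $t=r-s$. Then $1\le t<r$ and $\ell t>r$, so the third fails by Theorem 1(a) and (b). ∎

**Proof of (A)–(C).** For (A), apply Theorem 1(a) and (b) to $\mathbf B_{\ell+1,2}$.

Both inclusions in (B) follow from Lemma 6. The first is strict by (A). The second is strict by Theorem 1(c) applied to the $\ell$-ary template $\mathbf B_{\ell,1}$.

Statement (C) follows from Corollary 2, because its value of $r$ exceeds $2s+1$. Since $\mathcal C^\ell_s\subseteq\mathcal N^\ell_s\subseteq\mathcal Q_s$, the hierarchies $\mathcal L(\mathcal C^\ell_r)$ and $\mathcal L(\mathcal N^\ell_r)$ are infinite for every fixed $\ell$. ∎

## 6. Supplement: Maltsev-closed quantifiers

The two remaining separations of [4, Section 5] also have short proofs. The partial Maltsev operation is given by $m(a,a,b)=m(b,a,a)=b$ and is undefined elsewhere. Let $\mathcal M_s$ be the $m$-closed quantifiers of arity at most $s$, defined as for $n^\ell$.

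The first result is that $\mathcal L(\mathcal M_s)\lneq\mathcal L(\mathcal M_{s+1})$ for $s\ge3$. The relations of $\mathbf B_{s+1,1}$ are cosets of subgroups of powers of $(B,+)$. They are therefore preserved by $x+y+z$, which extends $m$. As at the end of Section 2, $\mathrm{CSP}(\mathbf B_{s+1,1})$ is $m$-closed. Theorem 1(b) gives the separation.

The second result is proved in [4] by a game on a Cai–Fürer–Immerman construction over $\mathbb Z_4$. A single constraint suffices, built from the classical $(16,6,2)$ difference sets.

**Theorem 7** ([4]). *For $k\ge3$, $\mathcal L^k(\mathcal M_k)\lneq\mathcal L^k(\mathcal Q_k)$.*

*Proof.* Let $H$ be a group of order $4$ and let $G=H\times H$. Let $S\subseteq G$ consist of the pairs with exactly one zero coordinate. A translate of $S$ is the set of six squares attacked by a rook on a $4\times4$ board. So translates by distinct elements meet in exactly two points, and in particular $S-S=G$. The complement of $S$ has $10$ of the $16$ elements, so its differences also cover $G$.

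Form a structure from $k$ disjoint copies $G_1,\dots,G_k$ of $G$, called *parts*. Name each part by a unary predicate, and add the relation
$$R=\{(a_1,\dots,a_k)\in G_1\times\dots\times G_k: a_1+\dots+a_k\in S\}.$$
Call this structure $\mathbf M$ when $H=\mathbb Z_2^2$ and $\mathbf M'$ when $H=\mathbb Z_4$. We use the letters $G$ and $S$ in both.

*The structures are not isomorphic.* Let $a,a'\in G_1$ and $b,b'\in G_2$. As $k\ge3$, we have $a+b=a'+b'$ exactly when $(a,b)$ and $(a',b')$ have the same completions to a tuple of $R$. So the property "$a+b=a'+b'$ always implies $a+b'=a'+b$" is invariant under isomorphism. It holds in $\mathbf M$. It fails in $\mathbf M'$, as we see by taking $a=b'=0$ and $a'=b$ of order $4$. Thus the quantifier for the isomorphism class of $\mathbf M$ separates the structures in $\mathcal L^k(\mathcal Q_k)$.

It remains to show that assignments $\alpha$ in $\mathbf M$ and $\beta$ in $\mathbf M'$ of the same atomic type satisfy the same formulas of $\mathcal L^k(\mathcal M_k)$. Constant assignments in $G_1$ then show that the structures agree on sentences.

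Call an assignment *transversal* if it has one value in each part. An atomic type records equalities, parts and, for a transversal assignment, whether its sum is in $S$.

*A bijection.* There is a part-preserving bijection $f$ with $f\circ\alpha=\beta$ such that $\alpha[a/x]$ and $\beta[f(a)/x]$ have the same atomic type for all $a$ and $x$. Indeed, only transversal assignments $\alpha[a/x]$ impose a further condition. For a fixed $x$, this condition is that $f$ map a certain translate of $S$ in one part onto the corresponding translate for $\beta$.

- If $\alpha$ is transversal, each part contains one such translate and one value of $\alpha$. The value lies in the translate exactly when the sum of $\alpha$ is in $S$.
- If $\alpha$ misses exactly one part, two variables share a part. They give two translates in the missed part. These coincide if the variables have equal values, and otherwise meet in two points.
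- If $\alpha$ misses at least two parts, there is no condition.

In each case the same description holds for $\beta$, so $f$ exists.

*The induction.* Only the quantifier step needs an argument. Let an argument formula with bound variables $\bar y$ define $T$ in $(\mathbf M,\alpha)$ and $T'$ in $(\mathbf M',\beta)$. If $|\bar y|=1$, then $f(T)=T'$ by induction. This also handles $\exists$ and $\forall$.

Let $|\bar y|\ge2$, $\bar a\in T$ and $\bar b=f\bar a$. If $\alpha[\bar a/\bar y]$ is not transversal, it has the same atomic type as $\beta[\bar b/\bar y]$, so $\bar b\in T'$.

Otherwise, work in the group of $\mathbf M'$. Let $U$ be $S$ if the sum of $\alpha[\bar a/\bar y]$ is in $S$, and the complement of $S$ if not. Let $c$ be the sum of $\beta[\bar b/\bar y]$. Choose $d$ with $c+d\in U$. Since $U-U=G$, there is an $e$ with $c+e\in U$ and $c+d+e\in U$. By induction, the three tuples
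$$(b_1+d,\ b_2,\ \dots),\qquad(b_1+d,\ b_2+e,\ \dots),\qquad(b_1,\ b_2+e,\ \dots),$$
whose other entries are those of $\bar b$, lie in $T'$. Applying $m$ to them gives $\bar b$.

Thus $f(T)\subseteq m(T')$ for every argument formula, and symmetrically $f^{-1}(T')\subseteq m(T)$. An $m$-closed class therefore contains both of the defined structures or neither. ∎
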